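\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Stability on general hyperplane sections]{A sharp criterion for stability on general hyperplane sections of projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a very ample divisor on a smooth complex projective surface, not assumed to be divisible. Under an explicit lower bound on its volume, we show that curves of small degree are the only obstruction to stable sheaves of rank at most $r$ remaining stable on the general member of $|L|$. No bound on the Chern classes is needed. On many surfaces the criterion is exact: stability is preserved if and only if every curve has degree at least $r+1$, and semistability if and only if every curve has degree at least $r$.
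\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth complex projective surface and $L$ a very ample divisor. This paper asks when \emph{every} $\mu_L$-stable sheaf of a given rank stays stable on the general curve in $|L|$. Mehta and Ramanathan \cite{MR} showed that each stable sheaf does so once $L$ is replaced by a large multiple. For semistability, Flenner \cite{Fl} bounded the multiple in terms of the rank.

\begin{thm*}[Flenner]
A $\mu_L$-semistable sheaf of rank $r$ is semistable on the general member of $|nL|$ whenever
$\frac{n+1}{2}>L^2\max\{\frac{r^2-1}{4},1\}$.
\end{thm*}

Balaji and Koll\'ar \cite{BK} obtained stability by passing to a further multiple.

\begin{thm*}[Balaji--Koll\'ar]
If a $\mu_L$-stable bundle of rank $r$ is semistable on the general member of $|L|$, then it is stable on the general member of $|nL|$ for $n\geq \frac12r^2+4$.
\end{thm*}

Neither theorem applies to $|L|$ itself. A second line of work, due to Bogomolov \cite{Bo}, Langer \cite{La}, Feyzbakhsh \cite{Fe} and Kopper \cite{Ko}, uses the discriminant $\Delta(E)=c_1^2/2r^2-\mathrm{ch}_2/r$. Kopper's version allows curves of any class.

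\begin{thm*}[Kopper]
A $\mu_L$-stable bundle $E$ of rank $r\geq2$ is stable on each integral curve $C$ with
\[
\frac{C^2}{2L\cdot C}>r(r-1)\Delta(E)+\frac{1}{2r(r-1)L^2}.
\]
\end{thm*}

For a fixed linear system, results of this kind cover only bundles of bounded discriminant. In the last section of \cite{BK}, Balaji and Koll\'ar ask for conditions on $(X,|L|)$ ensuring that all stable bundles have stable general restriction. No very ample system has this property in all ranks at once (Proposition \ref{prop:necessary}), so we treat the question one rank at a time.

Fix $r\geq 2$ and an auxiliary very ample divisor $H$ with $H-K_X$ nef. We assume that
\begin{equation}\tag{$*$}\label{star}
\frac{L^2}{L\cdot H}\ \geq\ 400\max\bigl\{r^2,\sqrt{L\cdot H}\bigr\},
\end{equation}
and we put $\kappa=(L\cdot H)^2/L^2$. Condition \eqref{star} plays the part of the lower bound on the self-intersection in Reider's theorem \cite{Re}. In a closed subcone of $\{L^2>0\}\cup\{0\}$, the number $\kappa$ is bounded and \eqref{star} holds once $L^2$ exceeds a constant times $r^4$. In particular $L$ may be primitive, and it may be close to the boundary of the ample cone.

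For an effective divisor $Y$, let $|Y|$ be its number of components, counted with multiplicity. We say that $L$ satisfies $(P_n)$ if
\begin{enumerate}
\item[(a)] $L\cdot Z\geq n$ for every integral curve $Z$, and
\item[(b)] $L\cdot Y+2\chi(\O_Y)>n|Y|$ for every effective divisor $Y\neq0$ with $L\cdot Y\leq 3r^2+33\kappa$.
\end{enumerate}
Under \eqref{star}, this holds for instance if $L$ and $L-K_X$ both have degree at least $n$ on every curve.

\begin{thm*}[\ref{thm:main}]
Assume \eqref{star}. Let $E$ be a torsion-free sheaf of rank at most $r$, and let $C\in|L|$ be general.
\begin{enumerate}
\item If $L$ satisfies $(P_r)$ and $E$ is $\mu_L$-semistable, then $E|_C$ is semistable.
\item If $L$ satisfies $(P_{r+1})$ and $E$ is $\mu_L$-stable, then $E|_C$ is stable.
\end{enumerate}
\end{thm*}

In both parts, condition (a) is necessary. It often implies (b), and then the answer is complete.

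\begin{thm*}[\ref{thm:exact}]
Assume \eqref{star}. Suppose that $K_X\cdot Z\leq0$ for every curve $Z$ with $Z^2<0$, or that $X$ is rational and $h^0(-K_X)\geq2$.
\begin{enumerate}
\item All $\mu_L$-semistable sheaves of rank at most $r$ are semistable on the general $C\in|L|$ if and only if $L\cdot Z\geq r$ for every curve $Z$.
\item All $\mu_L$-stable sheaves of rank at most $r$ are stable on the general $C\in|L|$ if and only if $L\cdot Z\geq r+1$ for every curve $Z$.
\end{enumerate}
\end{thm*}

This covers del Pezzo, Hirzebruch, K3, Enriques and abelian surfaces.

\begin{remark}
We do not claim that \eqref{star} is optimal, although Example \ref{ex:jets} shows that jet ampleness of $L$ cannot replace it. If $X$ carries divisors of small degree with $\chi(\O_Y)\leq0$, a gap may remain between our necessary and sufficient conditions.
\end{remark}

The proof starts from the Grauert--M\"ulich method, as Flenner's does \cite[\S3.1, \S7.1]{HL}. The derivative of a destabilizing subbundle of $E|_C$ with respect to $C$ gives a quotient of small rank of the kernel bundle of $L|_C$. Flenner rules out such quotients by a divisibility argument. For general $L$ they do exist, and we describe them (Proposition \ref{prop:quotient}). It follows that if $E|_C$ is not stable, then $E$ is not stable on the blow-up of $X$ along $C\cap Z$, for a fixed divisor $Z$ of small degree. The polarization on this blow-up is an average of nef classes attached to the points of $C\cap Z$. The thresholds $r$ and $r+1$ then come from analogues, for slope stability, of the theorems of Carath\'eodory and Steinitz on convex hulls. Finally, Reider's method shows that the points of $C\cap Z$ are general enough.

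\subsection*{Structure of this paper} Section \ref{sec:prelim} contains numerical estimates and the results on curves. Section \ref{sec:main} proves the restriction theorem. Section \ref{sec:sharp} shows that it is sharp and gives applications.

\section{Preliminaries}\label{sec:prelim}
We work over $\C$ and refer to \cite{HL} for slope stability. A \emph{negative curve} is an integral curve of negative self-intersection; there are countably many. Throughout Sections \ref{sec:prelim} and \ref{sec:main} we assume \eqref{star} and write
\[
K=K_X,\qquad d=L^2,\qquad k=L\cdot H,\qquad m=d/k,\qquad \delta=1.04\,r^2+10\kappa .
\]
Thus $\kappa=k/m$ and $r^2\leq m/400$.

\subsection{Numerical estimates}

\begin{lemma}\label{lem:num}
\begin{enumerate}
\item $10^4\leq m\leq k\leq 10^{-4}d$, $\ 1\leq H^2\leq\kappa\leq10^{-4}m$, and $\delta\leq m/100$.
\item $-3k\leq K\cdot L\leq k$, $\ K^2\geq-15\kappa$, $\ h^1(\O_X)\leq2\kappa$, and $h^0(L)-1\geq0.499d$.
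\item An effective divisor $\Gamma$ with $\Gamma^2\geq0$ has $L\cdot\Gamma\geq\frac m2\,H\cdot\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Hodge index theorem gives $H^2\leq\kappa$, so $m\leq k$. The rest of (1) follows from \eqref{star}.

Both $H-K$ and $K+3H$ are nef. This bounds $K\cdot L$ and gives $K^2\geq-6K\cdot H-9H^2\geq-15H^2$. A smooth member of $|H|$ has genus at most $1+H^2$, and its genus bounds $h^1(\O_X)$. Since $h^2(L)=0$, Riemann--Roch gives $h^0(L)-1\geq (d-k)/2-2\kappa$.

For (3), write $\Gamma=xL+\Gamma'$ and $H=yL+H'$ with $\Gamma',H'\in L^\perp$. The Hodge index theorem gives $\Gamma'\cdot H'\leq xyd$. Hence $\Gamma\cdot H\leq2xyd=2L\cdot\Gamma/m$.
\end{proof}

\subsection{A Clifford-type bound}
For the rest of this section $C\in|L|$ is smooth. Put $b=d+K\cdot L+2k$, so that $b\geq0.9999d$. The next lemma is a form of Castelnuovo's method of imposing the points of a hyperplane section one at a time.

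\begin{lemma}\label{lem:clifford}
Let $A$ be a vector bundle of degree $e$ on $C$ with $\mu_{\min}(A)\geq0$. Then
\[
h^0(A)\leq\rk A+\frac{4e}{m}+\frac{e\,\mu_{\max}(A)}{2b}.
\]
In particular, a line bundle of degree at most $m/5$ has $h^0\leq1$.
\end{lemma}
\begin{proof}
By the Harder--Narasimhan filtration we may assume $A$ semistable, of rank $n$ and slope $\mu\geq0$. A general pencil in $|H|$ gives a simply branched cover $f:C\to\P^1$ of degree $k$ with $b$ branch points. Its Galois closure $\hat f:\hat C\to\P^1$ has group $S_k$ and carries $k$ maps $p_0,\dots,p_{k-1}$ to $C$, each of degree $(k-1)!$. At each of the $k!/2$ points over a branch point, exactly one pair of these maps agree. By symmetry, a given pair agrees at $b\,(k-2)!$ points.

Let $U\subset f_*A$ be the subsheaf generated by global sections, so that $h^0(A)=\deg U+\rk U$ and $\deg U\geq0$. The map $\hat f^*U\to\bigoplus p_j^*A$ is injective. Let $U_j\subset\hat f^*U$ be the common kernel of the components with index less than $j$, and let $n_j=\rk(U_j/U_{j+1})\leq n$. The injection $U_j/U_{j+1}\to p_j^*A$ vanishes wherever $p_j=p_i$ for some $i<j$. Since $p_j^*A$ is semistable,
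\[
\deg (U_j/U_{j+1})\leq n_j\bigl((k-1)!\,\mu-jb\,(k-2)!\bigr).
\]
Summing and dividing by $k!$, we get
\[
0\leq\deg U\leq\sum_j n_j\Bigl(\frac\mu k-\frac{jb}{k^2}\Bigr)\leq n\Bigl(\frac\mu k+\frac{\mu^2}{2b}\Bigr).
\]
Write $\rk U=nu$. Then $\sum jn_j\geq nu(u-1)/2$, so the nonnegativity of the middle sum gives $u\leq1+2\mu k/b$. As $1/k+2k/b\leq4/m$, the bound follows. The last assertion uses $d\geq m^2$.
\end{proof}

\subsection{Small quotients of the kernel bundle}
Let $L_C=L|_C$, let $W\subset H^0(L_C)$ be the image of $H^0(X,L)$, and let $M=\ker(W\otimes\O_C\to L_C)$. For an effective divisor $D$ on $C$, let $W(-D)\subset W$ be the space of sections vanishing on $D$.

\begin{prop}\label{prop:quotient}
Let $N$ be a vector bundle on $C$ whose subsheaves all have degree at most $m/100$. Let $\theta:M\to N$ have rank at most $r^2$. Then $\theta$ canonically determines an effective divisor $D$ such that:
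\begin{enumerate}
\item $\deg D\leq m/100$, and $\deg D\leq\delta$ if $\mu_{\max}(N)\leq0$;
\item $\theta$ extends to a map $\alpha:W\otimes\O_C\to N(D)$, and $\alpha(W(-D))\subset H^0(N)$;
\item $W(-D)$ generates $L_C(-D)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Q$ be the image of $\theta$, of rank $\rho$, and let $Q^+=(W\otimes\O_C)/\ker\theta$. There is an exact sequence
\[
0\to Q\to Q^+\to L_C\to0.
\]
The bundle $Q^+$ is globally generated, has degree at most $1.0001d$, and has $h^0\geq\dim W\geq0.499d$. Lemma \ref{lem:clifford} gives $0.499d\leq0.001d+0.501\mu_{\max}(Q^+)$, so $\mu_{\max}(Q^+)\geq0.99d$. All Harder--Narasimhan slopes of $Q^+$ are nonnegative, so the first step of its filtration is a line bundle. This line bundle is not contained in $Q$. It therefore maps isomorphically onto $L_C(-D)$ for an effective divisor $D$ of degree $t\leq0.01d$.

The quotient $Q'=Q^+/L_C(-D)$ is globally generated, of rank $\rho$ and degree $t+\deg Q$. The kernel of $W\to H^0(Q')$ lies in $W(-D)$. By Lemma \ref{lem:clifford},
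\[
\dim W/W(-D)\leq h^0(Q')\leq\rho+0.01(t+\deg Q).
\]
On the other hand, $W$ has codimension at most $h^1(\O_X)$ in $H^0(L_C)$, and $\omega_C\otimes L_C^{-1}=K|_C$. Riemann--Roch and Lemma \ref{lem:clifford} give
\[
\dim W/W(-D)\geq t-2\kappa-h^0(K|_C(D))\geq t-2\kappa-\Bigl(1+\frac{4(k+t)}m+\frac{k^2+t^2}{b}\Bigr)\geq0.98t-9\kappa .
\]
Thus $0.97t\leq\rho+9\kappa+0.01\deg Q$, which implies (1).

Now $\deg Q'\leq m/50$, so the globally generated line bundle $\det Q'$ is trivial by Lemma \ref{lem:clifford}. Hence $Q'$ is trivial. The kernel of $W\to H^0(Q')$ then generates $L_C(-D)$, which proves (3). The map $Q\to Q'$ is injective with cokernel $L_C|_D$. So $Q'\subset Q(D)$, and we take $\alpha$ to be $W\otimes\O_C\to Q'\subset N(D)$. Its polar part kills $M$ and so factors through $L_C|_D$. This proves (2).
\end{proof}

\section{Stable restrictions to general curves}\label{sec:main}

\subsection{Passing to a blow-up}
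Let $\mathcal C\subset X\times|L|$ be the universal curve, with projections $p$ and $q$. The map $p$ is a projective bundle, and $T_{\mathcal C/X}|_C\cong M$. Sections of a bundle pulled back from $X$ can be differentiated along the fibers of $p$.

Proposition \ref{prop:quotient} also applies to the geometric generic fiber of $q$. If $\theta$ is defined over the function field of $|L|$, then so is $D$, because it is canonical. The next lemma shows that $D$ is then cut out by a fixed divisor on $X$. For related results on universal hypersurfaces, see \cite{HKM}.

\begin{lemma}\label{lem:multisection}
Let $\Sigma\subset\mathcal C$ be a prime divisor that dominates $|L|$ with degree at most $m/100$. Then $\Sigma=p^{-1}(Z)$ for a curve $Z\subset X$.
\end{lemma}
\begin{proof}
Over an affine chart of $|L|$, the divisor $\Sigma$ is cut out by a section $s$ of $p^*B$, for some line bundle $B$ on $X$. On a general $C$, the derivative of $s$ is a map $\theta:M\to B|_C$. By Proposition \ref{prop:quotient} it extends to $W\otimes\O_C\to B|_C(D)$. The target has degree at most $m/50$, so its only sections are the multiples of $s$. Hence $\theta$ vanishes on $\Sigma\cap C$. Thus $\Sigma$ is tangent to the fibers of $p$ at its general point, and it does not dominate $X$.
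\end{proof}

Let $Z$ be an effective divisor and $C\in |L|$ a general curve. Then $D=Z\cap C$ is a curvilinear scheme. Let $X_D\to X$ be the smooth surface obtained by blowing up its points, including the infinitely near ones. Let $\tilde C$ be the strict transform of $C$. We use the same letter for a bundle or divisor on $X$ and its pullback to a blow-up.

\begin{prop}\label{prop:blowup}
Let $E$ be a vector bundle of rank at most $r$. Suppose that $E|_C$ is not semistable (resp.\ not stable) for general $C$. Then there is an effective divisor $Z$, possibly zero, with $L\cdot Z\leq\delta$, such that for general $C$ the bundle $E$ is not $\mu_{\tilde C}$-semistable (resp.\ not $\mu_{\tilde C}$-stable) on $X_{Z\cap C}$.
\end{prop}
\begin{proof}
If $E|_C$ is not semistable, let $F_C$ be its maximal destabilizing subbundle. Otherwise let $F_C$ be its extended socle, as in the proof of the Mehta--Ramanathan theorem \cite[\S7.2]{HL}. This is the largest subbundle of slope $\mu(E|_C)$ whose Jordan--H\"older factors all occur in the socle. If $F_C=E|_C$, then a stable quotient of $E|_C$ embeds in $E|_C$, so $E|_C$ is not simple. We work over a dense open set $U\subset|L|$, which we shrink as needed.

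\emph{Case 1: $F_C\neq E|_C$.} The bundle $N=F_C^\vee\otimes(E|_C/F_C)$ has $\mu_{\max}(N)\leq0$ and $H^0(N)=0$. The $F_C$ are canonical, so they define a map over $X$ from $q^{-1}(U)$ to a Grassmann bundle of $E$. Its relative differential is a map $\theta:M\to N$. By Proposition \ref{prop:quotient} and Lemma \ref{lem:multisection}, the divisor attached to $\theta$ is $Z\cap C$ for a fixed $Z$ with $L\cdot Z\leq\delta$. Since $H^0(N)=0$, we have $\alpha(W(-Z\cap C))=0$ for all $C\in U$.

Fix $C\in U$, put $D=Z\cap C$, and let $\Pi\subset|L|$ be the system of curves containing $D$. By Proposition \ref{prop:quotient}(3), it induces a base point free system on $X_D$. Each $C'\in\Pi\cap U$ has $Z\cap C'=D$. So, for general $x\in X$, the subspace $(F_{C'})_x\subset E_x$ has zero derivative as $C'$ moves among the members of $\Pi$ through $x$. These members form a linear space, and hence the subspace depends only on $x$.

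We obtain a saturated subsheaf $F\subset E$ on $X_D$. A general $\tilde C'$ avoids the finitely many points where $F$ is not a subbundle, so $F|_{\tilde C'}=F_{C'}$. Hence $c_1(F)\cdot\tilde C=\deg F_C$, as required.

\emph{Case 2: $E|_C$ is semistable and not simple.} Put $N=E^\vee\otimes E$, so that $N|_C$ is semistable of degree $0$. Choose a frame $s_1,\dots,s_h$ of $q_*p^*N$ over $U$. Apply Proposition \ref{prop:quotient} to the derivatives of the $s_a$, obtaining maps $\alpha_a$. Apply it also to the derivative of a general constant combination $\sum\lambda_as_a$, obtaining $\alpha$ and a divisor $Z\cap C$ with $L\cdot Z\leq\delta$.

The difference $\alpha-\sum\lambda_a\alpha_a$ factors through a map $L_C\to N|_C(D')$ with $\deg D'<d$, so it is zero. As the $\lambda_a$ are general, the poles of each $\alpha_a$ are bounded by $Z\cap C$. Consequently each $\alpha_a$ maps $W(-Z\cap C)$ into $H^0(N|_C)$.

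Define $D$ and $\Pi$ as before. Fix a very general point $x_0$, and let $\Pi_0\subset\Pi$ be the system of members through $x_0$. Let $s$ be a local section of $q_*p^*N$ on $\Pi_0\cap U$, and let $g\in W(-D-x_0)$ be a tangent vector to $\Pi_0$ at $C'$. By the Leibniz rule there is a section $\nabla_gs\in H^0(N|_{C'})$ such that, at every zero $x$ of $g$, the derivative of $s(x)$ in the direction $g$ is $(\nabla_gs)(x)$.

Taking $x=x_0$, we see that the image of the injective map $H^0(N|_{C'})\to N_{x_0}$ does not depend on $C'\in\Pi_0\cap U$. Choose a nonscalar element $v$ of this image, and let $s_{C'}$ be the section with value $v$. Then $\nabla_gs$ vanishes at $x_0$, and hence everywhere. So $s_{C'}(x)$ depends only on $x$. This gives a nonscalar rational endomorphism $\hat s$ of $E$ on $X_D$. It is regular at every point that lies on a member of $\Pi_0\cap U$ and is not a base point of $\Pi_0$.

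Let $\psi$ be the morphism from $X_D$ defined by $\Pi$. Since $0<\tilde C^2\leq d$ and $\dim\Pi\geq0.49d$, it is generically finite of degree at most $2$. Suppose that $\hat s$ has a pole along a curve $\Gamma$ with $\tilde C\cdot\Gamma>0$. A general member of $\Pi_0$ then meets $\Gamma$ only in base points, so $\psi(\Gamma)$ is a line through $\psi(x_0)$. Hence $\Gamma$ passes through a very general point and $\tilde C\cdot\Gamma\leq2$. This contradicts Lemma \ref{lem:nef}(1) below. So $\hat s$ has no such pole, and $E$ is not $\mu_{\tilde C}$-stable by Lemma \ref{lem:nef}(2).
\end{proof}

\subsection{Stability on the blow-up}
Fix a nonzero effective divisor $Z=\sum e_cZ_c$ with $L\cdot Z\leq\delta$. Its components are negative curves by Lemma \ref{lem:num}(3). An \emph{arc} on $Z_c$ is a curvilinear subscheme of $X$ of length $e_c$, supported at a smooth point of $Z_c$ and transverse to $Z_c$. These arcs form an irreducible variety $\mathcal A_c$ of dimension $e_c$.

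Let $T=(T_c)$ consist of nonempty finite sets $T_c\subset\mathcal A_c$. We require that the supports be distinct and that each lie on only one negative curve. Blow up all these arcs. For an arc $\tau\in T_c$, let $R_\tau$ be the sum of the total transforms of its $e_c$ exceptional curves, and let $E_\tau$ be the last of these curves. Put
\[
\Lambda(T)=L-\sum_c\frac{L\cdot Z_c}{\#T_c}\sum_{\tau\in T_c}R_\tau .
\]
If $T$ consists of all the connected components of $Z\cap C$, then $\Lambda(T)=\tilde C$.

\begin{lemma}\label{lem:nef}
\begin{enumerate}
\item The class $\Lambda(T)$ is nef. Its curves of degree zero are the strict transforms of the $Z_c$ and the exceptional curves other than the $E_\tau$. The strict transform of a curve $\Gamma$ with $\Gamma^2\geq0$ has degree at least $m/4$.
\item Let $A$ be $\mu_{\Lambda(T)}$-stable. A rational endomorphism of $A$ with poles only along curves of degree zero is a scalar.
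\end{enumerate}
The last assertion of (1), and (2), also hold for $\tilde C$ in the proof of Proposition \ref{prop:blowup}.
\end{lemma}
\begin{proof}
The degrees of the exceptional curves and of the $Z_c$ are computed directly. Other negative curves miss the arcs. If $\Gamma^2\geq0$, then all multiplicities of $\Gamma$ are at most $H\cdot\Gamma$. By Lemma \ref{lem:num}(3), its strict transform has degree at least $(m/2-L\cdot Z)H\cdot\Gamma\geq m/4$.

In particular, the polar divisor of a nonconstant rational function has positive degree. So an endomorphism as in (2) has constant characteristic polynomial. Subtracting an eigenvalue gives an endomorphism with nonzero kernel, which vanishes by stability. These last two arguments need only nefness, and not the condition on the supports.
\end{proof}

Now let $E$ be a $\mu_L$-stable bundle of rank at most $r$ and slope $\mu$.

\begin{lemma}\label{lem:many}
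If every $T_c$ has $s$ elements and $s\gg0$, then $E$ is $\mu_{\Lambda(T)}$-stable.
\end{lemma}
\begin{proof}
Choose $a$ so that all $\bigwedge^\rho E^\vee(aL)$ are globally generated. Let $G\subset E$ be a proper nonzero saturated subsheaf of rank $\rho$, and put $\epsilon=\rho\mu-c_1(G)\cdot L\geq1/r$. The image of $\bigwedge^\rho E^\vee\otimes\det G\to\O_X$ is an ideal $\mathfrak b$ of finite colength, and $\mathfrak b(aL-c_1(G))$ is globally generated. The divisor $B$ of a general section is nef and contains no $Z_c$. If $a'L-Z$ is effective, the orders of $\mathfrak b$ at the points of $Z_c$ therefore add up to at most $B\cdot Z_c\leq a'B\cdot L$.

On the blow-up, $-R_\tau$ has degree at most $e_c\operatorname{ord}_x\mathfrak b$ on the saturation of $G$, where $x$ is the support of $\tau$. So this saturation has $\Lambda(T)$-degree at most
\[
\rho\mu-\epsilon+\frac{a'\,L\cdot Z}{s}\,(ad-\rho\mu+\epsilon).
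\]
For large $s$, independently of $G$, this is less than $\rho\mu$.
\end{proof}

We now reduce the number of arcs. For semistability this is a question of convexity.

\begin{lemma}\label{lem:cara}
Let $V$ be a vector space of dimension $a$. Let $w_1,\dots,w_s$ be functions on its subspaces, with values in $\frac1N\mathbb Z$ for some $N$, that are bounded above and vanish at $0$ and $V$. Assume that
\[
w_j(G\cap G')+w_j(G+G')\geq w_j(G)+w_j(G').
\]
If some convex combination of the $w_j$ is everywhere $\leq0$, then so is a convex combination of at most $a$ of them.
\end{lemma}
\begin{proof}
Write $w_x=\sum x_jw_j$. The points $x$ of the simplex with $w_x\leq0$ form a compact convex set. Let $x$ be an extreme point and $J$ its support. The zeros of $w_x$ form a sublattice of the lattice of subspaces, and on it the displayed inequality is an equality for each $j\in J$. Choose a maximal chain $0=V_0\subset\dots\subset V_t=V$ in this sublattice.

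Suppose that $\#J>t$. Then there is a vector $y\neq0$ supported in $J$ with $\sum y_j=0$ and $w_y(V_i)=0$ for all $i$. If $w_x(G)=0$, then $(G\cap V_i)+V_{i-1}$ equals $V_{i-1}$ or $V_i$. Hence $w_y(G\cap V_i)=w_y(G\cap V_{i-1})$ for all $i$, and so $w_y(G)=0$.

The upper bounds on the $w_j$ give $|w_y|\leq\mathrm{const}\cdot(1+|w_x|)$. Together with discreteness, they also show that the negative values of $w_x$ stay away from $0$. Therefore $w_{x\pm\epsilon y}\leq0$ for small $\epsilon$, which contradicts extremality. So $\#J\leq t\leq a$.
\end{proof}

For stability we also use symmetry. Let $\Bbbk\subset\C$ be a countable algebraically closed field over which $X$, $L$, $E$ and all negative curves are defined. Take $T$ generic over $\Bbbk$, and fix an index $c$. Enlarge $\Bbbk$ so that the $T_{c'}$ with $c'\neq c$ are defined over it, and write $T_c=\{\tau_1,\dots,\tau_s\}$. Every permutation of the $\tau_j$ is induced by an element of $\operatorname{Aut}(\C/\Bbbk)$.

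We work on the blow-up along $T$. Let $\Lambda_j$ be the class obtained from $\Lambda(T)$ by replacing $T_c$ with $\{\tau_j\}$. For a torsion-free sheaf $A$ and a nonempty set $S\subset\{1,\dots,s\}$, put
\[
w_j(A)=c_1(A)\cdot\Lambda_j-\mu\rk A,\qquad w_S=\sum_{j\in S}w_j.
\]
Subsheaves are taken to be saturated and are identified with their generic fibers. On the subsheaves of $A$, each $w_j$ is bounded above and satisfies the inequality of Lemma \ref{lem:cara}, because $\Lambda_j$ is nef. We use the following terms.
\begin{itemize}
\item $A$ is \emph{$S$-semistable} if $w_j(A)=0$ for all $j\in S$ and $w_S(B)\leq0$ for all $B\subset A$. It is \emph{$S$-stable} if moreover $w_S(B)<0$ for $0\neq B\neq A$.
\item An \emph{$S$-map} is a rational homomorphism with no pole along any curve that has positive degree for some $\Lambda_j$ with $j\in S$. If $S'\subset S$, an $S'$-map is an $S$-map exactly when it is \emph{regular at $j$}, meaning along $E_{\tau_j}$, for all $j\in S\sm S'$.
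\item $A$ is \emph{$S$-symmetric} if every even permutation of $S$ is induced by an element of $\operatorname{Aut}(\C/\Bbbk)$ that fixes the remaining arcs and preserves $A$ up to $S$-isomorphism.
\end{itemize}
A generically bijective $S$-map $A\to B$ forces $w_j(A)\leq w_j(B)$ for $j\in S$. Equality holds for all $j\in S$ exactly when its inverse is an $S$-map. So the sheaves that are semistable for $\sum_{j\in S}\Lambda_j$ and have $w_S=0$, together with $S$-maps, form an abelian category of finite length. Its simple objects have only scalar endomorphisms, by Lemma \ref{lem:nef}.

We will use two observations.
\begin{enumerate}
\item[(i)] Let $A$ be $S$-semistable of rank $a$. Suppose that $A=E$, or that $A$ is $S$-symmetric and $\#S\geq4$. Then $A$ is $S'$-semistable for every $S'\subset S$ with $\#S'\geq a$. Indeed, we can move the combination given by Lemma \ref{lem:cara} into $S'$ and average it over the stabilizer of $S'$, which is transitive on $S'$.
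\item[(ii)] Suppose that $A$ is $(S\sm j)$-semistable for every $j\in S$. If $B\subset A$ has $w_S(B)=0$, then $w_j(B)=0$ for every $j\in S$. Indeed, $w_j(B)=-w_{S\sm j}(B)\geq0$.
\end{enumerate}

\begin{lemma}\label{lem:steinitz}
Let $A$ be $S$-symmetric and $S$-stable of rank $a$. Then $A$ is $S'$-stable for every $S'\subset S$ with $\#S'\geq2a-1$.
\end{lemma}
\begin{proof}
We use induction on $a$. In rank one stability is automatic, with or without symmetry. Let $a\geq2$. It suffices to remove one index from a set $S$ with $\#S\geq2a$.

Suppose that $A$ is not $(S\sm i)$-stable for some $i$, and hence for every $i\in S$. By (i) and (ii), after dualizing if necessary, $A$ has an $(S\sm i)$-stable subsheaf of some rank $\beta\leq a/2$. Fix $\beta$, and call any such subsheaf a \emph{block of index $i$}. Blocks of every index exist.

The blocks of index $i$ fall into at most $a/\beta$ isomorphism classes. If $\beta\geq2$, then $\#S-1\geq7$, and the alternating group of $S\sm i$ has no proper subgroup of index at most $a/\beta$. So these blocks are $(S\sm i)$-symmetric. By induction, a block of index $i$ is stable for every subset of $S\sm i$ with at least $2\beta-1$ elements.

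Let $I\subset A$ be the sum of all blocks. Choose blocks $B_1,\dots,B_t$ spanning $I$, none contained in the sum of its predecessors. We claim that their sum is direct. This is clear if $\beta=1$. If $\beta\geq2$, take any initial segment of at most $a/\beta+1$ of these blocks and remove their indices from $S$. At least $a$ indices remain, so on the remaining set $A$ is semistable and the chosen blocks are stable. Their sum is therefore direct. This forces $t\leq a/\beta$ and proves the claim.

Let $S_1\subset S$ be the complement of the indices of $B_1,\dots,B_t$. Then $w_j(I)\geq0$ for $j\in S_1$. By symmetry $w_j(I)$ is the same for all $j\in S$, so stability gives $I=A$. Thus $t\beta=a$, and $\bigoplus B_l\to A$ is an $S_1$-isomorphism.

Let $i\in S_1$ and let $B$ be a block of index $i$. Since $\#(S_1\sm i)\geq a-1\geq2\beta-1$, the sheaf $B$ is the image of an $(S_1\sm i)$-map $B_l\to\bigoplus B_{l'}$ for some $l$. This map is not regular at $i$, because $w_i(B)=w_S(B)<0$. So for each $i\in S_1$ there is an $(S_1\sm i)$-isomorphism $\varphi_i:B_l\to B_{l'}$, for some $l,l'$, with a pole at $i$.

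If $\beta=1$, this contradicts $w_i(B_l)=w_i(B_{l'})$. If $\beta\geq2$, regard $t$ of the maps $\varphi_i$ as the edges of a graph on the $t$ vertices $B_l$. This graph has a cycle. Composing the $\varphi_i^{\pm1}$ around the cycle gives an automorphism of a block over a set of at least $2a-2t\geq2\beta-1$ indices. This automorphism is a scalar. But if $\varphi_i$ lies on the cycle, then all the other factors are isomorphisms at $i$. So $\varphi_i$ is regular at $i$, a contradiction.
\end{proof}

\begin{prop}\label{prop:few}
Let $T$ be generic, with $\#T_c=n$ for all $c$. If $n\geq r$, then $E$ is $\mu_{\Lambda(T)}$-semistable. If $n\geq r+1$, then $E$ is $\mu_{\Lambda(T)}$-stable.
\end{prop}
\begin{proof}
We may assume $\rk E=r$. Start with the large sets of Lemma \ref{lem:many} and shrink one $T_c$ at a time. For semistability, each step is (i). For stability, we must show that if $E$ is $\{1,\dots,s\}$-stable, then it is $S$-stable whenever $\#S\geq r+1$.

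Suppose it is not. By (i) and (ii), after dualizing if necessary, there is an $S$-stable subsheaf $A\subset E$ of rank $a\leq r/2$. The stabilizer of its $S$-isomorphism class induces a subgroup of index at most $r/a<\#S$ in the symmetric group of $S$. This subgroup is transitive. If $a\geq2$, then $\#S\geq5$, so it contains the alternating group. By Lemma \ref{lem:steinitz}, $A$ is stable for every subset of $S$ with at least $2a-1$ elements. We claim that
\begin{equation}\label{eq:hom}
\Hom_{S\sm i}(A,E)=\Hom_S(A,E)\qquad\text{for all }i\in S .
\end{equation}

If this fails for one $i$, it fails for all. For $J\subset S$, let $I_J\subset E$ be the sum of the images of all $(S\sm j)$-maps $A\to E$ with $j\in J$. Each $I_{\{j\}}$ has rank at least $2a$, because $E$ is $(S\sm j)$-semistable. So $I_J=I_S$ for some $J$ with $\#J\leq r-2a+1$. Choose $i\in S\sm J$ and put $S'=S\sm(J\cup\{i\})$. Then $\#S'\geq2a-1$, so $A$ is $S'$-stable.

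The maps defining $I_J$ give a generically surjective $S'$-map $A^{\oplus N}\to I_S$, so $w_{S'}(I_S)\geq0$. By transitivity $w_j(I_S)$ is the same for all $j\in S$, and $w_S(I_S)\leq0$. Hence $w_{S'}(I_S)=0$, and $I_S$ is $S'$-isomorphic to a direct summand of $A^{\oplus N}$. Every $S'$-map $A\to I_S$ is therefore a linear combination of the maps defining $I_J$. All of these are regular at $i$. So \eqref{eq:hom} holds for this $i$ after all, and the claim follows.

Fix $i\in S$, and let $\Bbbk'$ be the algebraic closure of the field of definition of the $\tau_j$ with $j\in S\sm i$. The socle of $E$ for the set $S\sm i$ is a direct sum of stable subsheaves defined over $\Bbbk'$. One of them, say $A'$, is $(S\sm i)$-isomorphic to $A$. By \eqref{eq:hom} it is $S$-isomorphic to $A$, so $w_j(A')=0$ for all $j\in S$. Each $\tau_j$ with $j\notin S$ is conjugate to $\tau_i$ over $\Bbbk'$. Thus $w_j(A')=0$ for all $j\leq s$, which contradicts the $\{1,\dots,s\}$-stability of $E$.
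\end{proof}

\subsection{The restriction theorem}
It remains to see that the arcs cut out by $C$ are generic. The argument is Reider's \cite{Re}, in the form used for finite subschemes in \cite{BS}.

\begin{lemma}\label{lem:reider}
Assume $(P_n)$, and let $C\in|L|$ be very general. Choose $n$ of the connected components of $e_cZ_c\cap C$ for each $c$, and let $\xi$ be their union. Then $H^0(L)\to H^0(L|_\xi)$ is surjective.
\end{lemma}
\begin{proof}
Suppose not, and let $\xi'\subset\xi$ be a minimal subscheme for which surjectivity fails. It has length $\ell\leq\delta$ and satisfies the Cayley--Bacharach condition. Put $A=L-K$. By \cite[Thm.~5.1.1]{HL} there is a locally free extension
\[
0\to\O_X\to\mathcal E\to I_{\xi'}(A)\to0.
\]
Lemma \ref{lem:num} gives $A^2\geq d/2>4\ell$, so $\mathcal E$ is $\mu_L$-unstable by Bogomolov's inequality. Its destabilizing line bundle is $\O(A-Y)$ for an effective divisor $Y\supset\xi'$, and
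\[
(A-2Y)\cdot L>0,\qquad L\cdot Y+2\chi(\O_Y)=(A-Y)\cdot Y\leq\ell .
\]
Thus $(A-2Y)^2\geq A^2-4\delta$. By the Hodge index theorem and Lemma \ref{lem:num},
\[
2(L\cdot Y)(A\cdot L)\leq(A\cdot L)^2-((A-2Y)\cdot L)^2\leq(K\cdot L)^2-dK^2+4\delta d\leq(24\kappa+4\delta)d.
\]
Since $A\cdot L\geq0.9999d$, we get $L\cdot Y\leq3r^2+33\kappa<m/2$. So all components of $Y$ are negative curves, and those other than the $Z_c$ miss $\xi$. As $C$ is transverse to each $Z_c$, the scheme $\xi\cap Y$ has length at most $n|Y|$. Hence $\ell\leq n|Y|$, which contradicts $(P_n)$.
\end{proof}

\begin{thm}\label{thm:main}
Assume \eqref{star}. Let $E$ be a torsion-free sheaf of rank at most $r$, and let $C\in|L|$ be general.
\begin{enumerate}
\item If $L$ satisfies $(P_r)$ and $E$ is $\mu_L$-semistable, then $E|_C$ is semistable.
\item If $L$ satisfies $(P_{r+1})$ and $E$ is $\mu_L$-stable, then $E|_C$ is stable.
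\end{enumerate}
\end{thm}
\begin{proof}
Passing to Jordan--H\"older factors and double duals, we may assume that $E$ is stable and locally free. Put $n=r$ in (1) and $n=r+1$ in (2). Suppose the conclusion fails, and take $Z$ from Proposition \ref{prop:blowup}. Since $E$ is stable, $Z\neq0$.

Let $C$ be generic over $\Bbbk$. As $L\cdot Z_c\geq n$, we can choose $n$ of the arcs of $Z\cap C$ on each $Z_c$. The ordered choices form a variety that is \'etale over an open subset of $|L|$ and maps to $\prod\mathcal A_c^n$. A first-order change of the equation of $C$ moves these arcs by its restriction to their union. So the differential of this map is surjective by Lemma \ref{lem:reider}, and every choice $T$ is generic over $\Bbbk$.

By Proposition \ref{prop:few}, $E$ is semistable in case (1), and stable in case (2), for each of the classes $\Lambda(T)$. The average of these classes over all choices $T$ is $\tilde C$. So $E$ is $\mu_{\tilde C}$-semistable in case (1) and $\mu_{\tilde C}$-stable in case (2). This contradicts Proposition \ref{prop:blowup}.
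\end{proof}

\section{Sharpness and applications}\label{sec:sharp}

\subsection{The exact thresholds}
Elementary transformations along a curve of small degree give the required counterexamples.

\begin{prop}\label{prop:necessary}
Let $L$ be very ample and let $Z\subset X$ be an integral curve.
\begin{enumerate}
\item If $L\cdot Z<r$, then some $\mu_L$-stable bundle of rank at most $r$ is not semistable on the general $C\in|L|$.
\item If $L\cdot Z=r$ and \eqref{star} holds, then some $\mu_L$-stable bundle of rank at most $r$ is not stable on the general $C\in|L|$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $V$ be the image of $H^0(L)$ in $H^0(L|_Z)$. Suppose first that $\dim V\leq r$, which always holds in (1). Put $Q=\ker(V\otimes\O_X\to L|_Z)$. A subsheaf of $V\otimes\O_X$ of degree $0$ agrees with a constant subsheaf outside a finite set. Since $Q$ is locally free and has no sections, $\mu_{\max}(Q)<0$. But the equation of $C$ is an element of $V$ that gives a nonzero section of $Q|_C$. Filter $Q$ with stable factors of negative slope. One of these factors is not semistable on $C$, and we take its double dual.

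In the remaining case $Z$ is a rational normal curve of degree $r$. Let $B=\O_{\P^1}(r-1)$ on $Z$, and let $E=\ker(H^0(B)\otimes\O_X\to B)$. This bundle has rank $r$ and slope $-1$. Let $G\subset E$ be a nonzero subsheaf of smaller rank. If its saturation in $H^0(B)\otimes\O_X$ is constant, then $\deg G\leq-r$. Otherwise $h^0(\det G^\vee)\geq2$, and $\deg G\leq-m/2$ by Lemma \ref{lem:num}(3). So $E$ is stable. On the other hand, if $C\cap Z=\{x_1,\dots,x_r\}$, then $E|_C\cong\bigoplus\O_C(-x_j)$.
\end{proof}

\begin{lemma}\label{lem:P}
Assume \eqref{star} and that $L\cdot Z\geq n$ for every curve $Z$. Then $(P_n)$ holds in each of the following cases:
\begin{enumerate}
\item $(L-K_X)\cdot Z\geq n$ for every negative curve $Z$;
\item $X$ is rational and $h^0(-K_X)\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be as in $(P_n)$, so that $L\cdot Y<m/2$. By Lemma \ref{lem:num}(3), $Y^2<0$ and all components of $Y$ are negative curves. In case (1),
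\[
L\cdot Y+2\chi(\O_Y)=(L-K_X)\cdot Y-Y^2>n|Y|.
\]
In case (2), the same lemma gives $-K_X\cdot L\geq m/2$. Hence $h^1(\O_Y)=h^0(K_X+Y)=0$, and so $\chi(\O_Y)\geq1$.
\end{proof}

\begin{thm}\label{thm:exact}
Assume \eqref{star}. Suppose that $K_X\cdot Z\leq0$ for every negative curve $Z$, or that $X$ is rational and $h^0(-K_X)\geq2$.
\begin{enumerate}
\item All $\mu_L$-semistable sheaves of rank at most $r$ are semistable on the general $C\in|L|$ if and only if $L\cdot Z\geq r$ for every curve $Z$.
\item All $\mu_L$-stable sheaves of rank at most $r$ are stable on the general $C\in|L|$ if and only if $L\cdot Z\geq r+1$ for every curve $Z$.
\end{enumerate}
\end{thm}
\begin{proof}
Combine Theorem \ref{thm:main}, Lemma \ref{lem:P} and Proposition \ref{prop:necessary}.
\end{proof}

\subsection{Arbitrary surfaces}
The same thresholds occur in every birational class.

\begin{example}
Let $X$ be the blow-up of any smooth projective surface at a point, with exceptional curve $Z$, and let $A$ be the pullback of an ample divisor. Fix $a\geq1$, and let $L=tA-aZ$ with $t\gg0$. Then \eqref{star} holds and $\kappa$ stays bounded. So the only divisors $Y$ in $(P_n)$ are multiples of $Z$, and these have $\chi(\O_Y)\geq1$. Thus, in ranks up to $r$, semistability is preserved exactly when $a\geq r$, and stability exactly when $a\geq r+1$.
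\end{example}

Away from the boundary of the ample cone there are no obstructing curves. We obtain a Mehta--Ramanathan theorem in which the polarization is never replaced by a multiple.

\begin{cor}
Let $\mathcal K$ be a closed cone of real divisor classes on $X$ whose nonzero elements are ample. There is a constant $c=c(X,\mathcal K)$ with the following property. For every $r\geq2$ and every divisor $L\in\mathcal K$ with $L^2\geq cr^4$, each $\mu_L$-(semi)stable sheaf of rank at most $r$ is (semi)stable on the general member of $|L|$.
\end{cor}
\begin{proof}
There is an $\epsilon>0$ such that $L-\epsilon\sqrt{L^2}H$ is nef and $L\cdot H\leq\sqrt{L^2}/\epsilon$ for all $L\in\mathcal K$. So, for large $c$, the divisor $L$ is very ample, satisfies \eqref{star}, and has degree greater than $3r^2+33\kappa$ on every curve. Now apply Theorem \ref{thm:main}.
\end{proof}

Finally, some global hypothesis such as \eqref{star} is needed, even in rank two.

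\begin{example}\label{ex:jets}
Fix $j\geq1$ and $a\geq12j$. Let $X\subset\P^5\times\P^2$ be the intersection of five general divisors of bidegree $(a,1)$. It embeds in $\P^5$ as the degeneracy locus of a general $5\times3$ matrix of forms. Let $A$ and $B$ be the two hyperplane classes, so that $B^2=a^5$, $A\cdot B=5a^4$ and $A^2=10a^3$. The divisor $L=jA+B$ is $j$-jet ample.

Let $E=\ker(\O_X(jA)^{3}\to\O_X(L))$, which is the pullback of $\Omega_{\P^2}(1)$ twisted by $jA$. A line bundle $N\subset E(-jA)$ has $N\cdot A\leq0$. It also has $N\cdot B\leq-a^5/2$, because $\Omega_{\P^2}$ is semistable on smooth conics. Since $jA\cdot L<a^5/2$, we get $\mu_{\max}(E)<0$.

The Koszul complex of $X$ shows that $H^0(\O_X(jA))^3\to H^0(L)$ is surjective. Lifting the equation of a smooth $C\in|L|$ gives a nonzero section of $E|_C$, so $E|_C$ is not semistable. If $E$ were not $\mu_L$-stable, it would be an extension of rank one sheaves of negative degree, and the general $E|_C$ would have no section. So $E$ is $\mu_L$-stable.
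\end{example}

\end{document}
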